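# Exact posterior contraction radii for sparse normal means

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the posterior distribution of a sparse normal mean vector under a prior that draws a dimension, then a support, and then independent nonzero coordinates from a slab. Castillo and van der Vaart (2012) bounded its contraction radius by an unspecified multiple of an explicit rate. We determine the radius up to a factor $1+o(1)$ for every prior covered by their main recovery theorem, under a weaker condition on the slab that is also necessary. We then drop exponential decrease of the prior on dimension and obtain two-sided bounds for all priors with a nonincreasing tail. Beta-binomial priors attain the minimax constant adaptively, over nearly black vectors and over strong and weak $\ell_r$-balls, with no bound on the signal. For the uniform prior on dimension and squared error, Cauchy tails are the exact boundary of sharp minimaxity.

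## 1. Introduction

Consider the model
$$X_i=\theta_i+\xi_i,\qquad i=1,\dots,n,$$
with independent standard normal $\xi_i$ and loss $d_q(\theta,\theta')=\sum_i|\theta_i-\theta_i'|^q$. Let $\ell_0[p_n]$ be the set of vectors with at most $p_n$ nonzero coordinates. When $p_n\to\infty$ and $p_n/n\to0$, the minimax risk over this set is asymptotic to
$$r^*_{n,q}=p_n\zeta_n^q,\qquad \zeta_n=\sqrt{2\log(n/p_n)};$$
see [1, 8, 9, 18]. Several non-Bayesian estimators attain the constant without knowing $p_n$, among them FDR thresholding [1], penalized least squares [17] and SLOPE [16].

Castillo and van der Vaart [6] studied the prior that draws a dimension from a distribution $\pi_n$, a support of that size uniformly, and the nonzero coordinates from a density $g$. Their main recovery result, Theorem 2.2 of [6], assumes that $\pi_n$ decreases exponentially, and that $g=e^h$ has mean zero and finite variance with $|h(x)-h(y)|\lesssim1+|x-y|$. It shows that, for $0<q\le2$ and a large constant $M$, the posterior concentrates within $d_q$-distance
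$$Mp_n^{1-q/2}\Big(p_n\log\frac n{p_n}\vee\log\frac1{\pi_n(p_n)}\Big)^{q/2}\tag{1.1}$$
of the true vector.

Later results on constants concern continuous shrinkage priors. Ghosh and Chakrabarti [11] obtained the minimax constant for the posterior mean when $p_n$ is known; see Han [12] for higher-order comparisons under oracle calibration. The closest result on the full posterior is due to Song [15]. For each $\omega>0$ he constructs a prior with Euclidean contraction radius $(\sqrt{2+\omega}+\sqrt\omega)\sqrt{p_n\log(n/p_n)}$, and he gives an analogue for $q=1$. The prior depends on $\omega$, and the adaptive version requires the signal to be bounded by a small power of $n/p_n$. For spike-and-slab priors with an empirical Bayes weight, Castillo and Mismer [4] and Castillo and Szabó [5] obtained rates up to constants and showed that the tails of the slab matter.

We replace (1.1) by an asymptotic equality. Call $R_n$ the *exact radius* if, for every $\eta\in(0,1)$,
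$$
\begin{aligned}
\sup_{\theta_0\in\ell_0[p_n]}P_{n,\theta_0}\Pi_n\big(d_q(\theta,\theta_0)>(1+\eta)R_n\mid X\big)&\to0,\\
\sup_{\theta_0\in\ell_0[p_n]}P_{n,\theta_0}\Pi_n\big(d_q(\theta,\theta_0)>(1-\eta)R_n\mid X\big)&\to1.
\end{aligned}
$$
Our first result gives the exact radius for every exponentially decreasing $\pi_n$. It equals $r^*_{n,q}$ for the usual beta-binomial prior, and it is strictly larger for the complexity priors of [6]. The second result allows any $\pi_n$ with a nonincreasing tail, including the uniform prior studied by Scott and Berger [14]. The third gives sharp bounds for all $q>0$, for posterior moments and for $\ell_r$-balls. We know of no earlier result in which one prior attains the minimax constant adaptively over the whole of $\ell_0[p_n]$.

The proofs use no tests. From [6] we take the representation of the posterior by elementary symmetric polynomials, used there for computation, and the use of null likelihood ratios having mean one. The function $\epsilon$ of Section 2.3 and the equation for $w_n$ are essentially those by which Johnstone and Silverman [13], and then [4, 5], locate the empirical Bayes weight. Our treatment of omitted coordinates is related to the analysis of penalized estimators in [1, 3].

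Section 2 states the results, and Sections 3–6 contain the proofs.

### 1.1. Notation

We write $\phi$ for the standard normal density, $P_{n,\theta_0}$ for expectation under $X\sim N(\theta_0,I)$, and $(x)_h=x(x-1)\cdots(x-h+1)$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $g$, $q$ and the constants in the hypotheses. With $|\theta_{[1]}|\ge|\theta_{[2]}|\ge\cdots$ the ordered absolute values, the strong and weak balls are
$$\ell_r[p_n]=\Big\{\theta:\sum_i|\theta_i|^r\le n(p_n/n)^r\Big\},\qquad m_r[p_n]=\Big\{\theta:\max_i i|\theta_{[i]}|^r\le n(p_n/n)^r\Big\}.$$

## 2. Main results

The prior $\Pi_n$ is built in three steps.

- (P1) Draw $p$ from a strictly positive distribution $\pi_n$ on $\{0,\dots,n\}$.
- (P2) Draw $S\subset\{1,\dots,n\}$ uniformly among the sets of size $p$.
- (P3) Draw $\theta_i$, $i\in S$, independently from a fixed density $g$, and set the other coordinates to zero.

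Throughout, $p_n/n\to0$. Except in Section 2.4 and the corresponding proofs, $p_n$ is an integer tending to infinity.

### 2.1. The slab

Put $\psi=\phi*g$. Our only assumption on $g$ is
$$B:=\sup_x|(\log\psi)'(x)|<\infty.\tag{2.1}$$
The condition on $h=\log g$ in [6] gives $|\psi'|\lesssim g\lesssim\psi$, and hence (2.1). No moments, centering or symmetry are required. The condition cannot be weakened.

**Proposition 2.1 (Necessity).** *If (2.1) fails, then for every $n$, every $\pi_n$ and every $R<\infty$,*
$$\inf_{\theta_0\in\ell_0[1]}P_{n,\theta_0}\Pi_n\big(|\theta_1-\theta_{0,1}|\le R\mid X\big)=0.$$

We assume (2.1) in all the results below.

### 2.2. Recovery under exponential decrease

As in [6], $\pi_n$ has *exponential decrease* if, for constants $C\ge1$ and $D<1$,
$$\pi_n(p)\le D\pi_n(p-1),\qquad p>Cp_n.\tag{2.2}$$
Let $\bar\pi_n(k)=\max_{p\ge k}\pi_n(p)$. Define thresholds by $t_{n,p_n}=\zeta_n$ and
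$$t_{n,k}^2=\zeta_n^2+2\min_{k<l\le p_n}\frac1{l-k}\log\frac{\bar\pi_n(k)}{\bar\pi_n(l)},\qquad0\le k<p_n.$$

**Theorem 2.1 (Exact radius).** *If (2.2) holds and $0<q\le2$, then the exact radius is*
$$R_n=\max_{0\le k\le p_n}(p_n-k)\,t_{n,k}^q.$$

A least favourable vector has $k$ very large coordinates and $p_n-k$ coordinates just below $t_{n,k}$. The radius does not depend on the slab. Taking $k=0$ for a lower bound and $l=p_n$ for an upper bound gives
$$r^*_{n,q}\le R_n\le p_n\Big(\zeta_n^2+\frac2{p_n}\log\frac1{\pi_n(p_n)}\Big)^{q/2}.$$
Thus (1.1) holds with any $M>2^q$. Moreover, the exact radius is the minimax value $r^*_{n,q}$ whenever
$$\log\big(1/\pi_n(p_n)\big)=o\big(p_n\log(n/p_n)\big).\tag{2.3}$$

### 2.3. Priors without exponential decrease

We now assume only that, for some $C\ge1$,
$$\pi_n(p)\le\pi_n(p-1),\qquad p>Cp_n.\tag{2.4}$$
The posterior may then select many more than $p_n$ null coordinates, and the slab enters the radius.

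Let $\Lambda=\psi/\phi$ and $v_w=w\Lambda/(1+w\Lambda)$ for $w>0$. Let $\vartheta$ have density $g$, and let $Y$ be $N(\vartheta,1)$-distributed given $\vartheta$. Define
$$\epsilon(w)=\mathrm E\,v_w(Y),\qquad\omega_q(w)=\mathrm E\,|\vartheta|^q\big(1-v_w(Y)\big).$$
Let $w_n$ be the unique solution of $nw\,\epsilon(w)=p_n$, and put $\epsilon_n=\epsilon(w_n)$ and $\omega_n=\omega_q(w_n)$. These numbers do not depend on $\pi_n$.

Let $J_n(k)$ be the smallest median of the distribution
$$Q_k(p)\propto\pi_n(p)\binom pk e^{-\epsilon_np},\qquad k\le p\le n.$$
Set $J_n(x)=J_n(\lfloor x\rfloor)$ for real $x\ge0$, and $J_n(x)=0$ for $x<0$. This function is nondecreasing, because $Q_{k+1}(p)/Q_k(p)$ is proportional to $p-k$. Finally, let
$$R_n(\eta)=\max_{0\le k\le p_n}\Big\{(p_n-k)\,t_{n,k}^q+\omega_nJ_n(k+\eta p_n)\Big\}.$$

**Theorem 2.2 (Recovery, nonincreasing tail).** *If (2.4) holds and $0<q\le2$, then for every $\eta\in(0,1)$,*
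$$
\begin{aligned}
\sup_{\theta_0\in\ell_0[p_n]}P_{n,\theta_0}\Pi_n\big(d_q(\theta,\theta_0)>(1+\eta)R_n(\eta)\mid X\big)&\to0,\\
\sup_{\theta_0\in\ell_0[p_n]}P_{n,\theta_0}\Pi_n\big(d_q(\theta,\theta_0)>(1-\eta)R_n(-\eta)\mid X\big)&\to1.
\end{aligned}
$$

Here $J_n(k)$ approximates the posterior dimension once $k$ signals have been detected, and $\omega_n$ is the cost of one selected null coordinate. The shift $\pm\eta p_n$ cannot be removed in general, as Example 2.4 shows. For beta-binomial priors it has no effect.

**Corollary 2.1 (Beta-binomial priors).** *Let $\pi_n$ be the mixture of the binomial$(n,\alpha)$ distributions over $\alpha\sim\mathrm{Beta}(1,\lambda_n)$, for any sequence $\lambda_n\ge1$. For every $q>0$, the exact radius is*
$$p_n\max\Big\{\Big(2\log\frac{n+\lambda_n}{p_n}\Big)^{q/2},\ \frac{\omega_n}{\epsilon_n+\lambda_n/n}\Big\}.$$

The choice $\lambda_n=1$ gives the uniform prior on dimension.

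**Corollary 2.2 (Tails of the slab).** *Suppose that $\Pr(|\vartheta|>x)$ is regularly varying with index $-\beta<0$.*

*(i) For the uniform prior and $\beta<q$, the exact radius is*
$$\max\Big\{1,\frac\beta{q-\beta}\Big\}\,r^*_{n,q}.$$
*For $\beta\ge q$, its ratio to $r^*_{n,q}$ tends to infinity.*

*(ii) If $q\le2$ and $\beta\le q/2$, then the exact radius is $r^*_{n,q}$ for every $\pi_n$ satisfying (2.3) and (2.4).*

For squared error, the uniform prior is therefore sharp minimax exactly when $\beta\le1$, the Cauchy index. For comparison, Theorem 1 of [5] gives the minimax order for the empirical Bayes posterior when $\beta<q/2$.

### 2.4. Weak classes and moments

In this subsection $p_n$ need not be an integer or tend to infinity. Let
$$\Theta_q[p_n]=\Big\{\theta:\sum_i(|\theta_i|\wedge\zeta_n)^q\le p_n\zeta_n^q\Big\}\supset\ell_0[p_n].$$
We use a lower bound on the successive ratios of the prior: for some $\nu_n\ge n$,
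$$\frac{\pi_n(p+1)}{\pi_n(p)}\ge\frac{n-p}{\nu_n},\qquad0\le p<n.\tag{2.5}$$

**Theorem 2.3 (Recovery, moments).** *Let $p_n$ be bounded away from zero. Assume (2.2), and (2.5) with $\log(\nu_n/n)=o(\zeta_n^2)$. Then for every $q>0$ and $\eta>0$,*
$$\sup_{\theta_0\in\Theta_q[p_n]}P_{n,\theta_0}\int\sum_{i=1}^n\Big(|\theta_i-\theta_{0,i}|^q-(1+\eta)(|\theta_{0,i}|\wedge\zeta_n)^q\Big)_+d\Pi_n(\theta\mid X)=o(r^*_{n,q}).$$

**Corollary 2.3 (Sharp adaptation).** *Suppose that (2.5) holds with $\nu_n=O(n)$, and that $\pi_n(p)\le D\pi_n(p-1)$ for $p>C$, with constants $C$ and $D<1$. Let $0<r<q$ and*
$$\mu_n^*=n(p_n/n)^r\{2r\log(n/p_n)\}^{(q-r)/2}.$$
*Let $(\Theta_n,\rho_n)$ be one of*
$$\big(\ell_0[p_n],\,r^*_{n,q}\big),\qquad\big(\ell_r[p_n],\,\mu_n^*\big),\qquad\Big(m_r[p_n],\,\frac q{q-r}\,\mu_n^*\Big).$$
*Assume $p_n\ge1$ in the first case, and that $n(p_n/n)^r\log^{-r/2}(n/p_n)$ is bounded away from zero in the other two. Then, uniformly in $\theta_0\in\Theta_n$ and for every $\eta>0$,*
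$$P_{n,\theta_0}\Pi_n\big(d_q(\theta,\theta_0)>(1+\eta)\rho_n\mid X\big)\to0,\qquad P_{n,\theta_0}\int d_q(\theta,\theta_0)\,d\Pi_n(\theta\mid X)\le(1+o(1))\rho_n.$$
*The same risk bound holds for the coordinatewise posterior median and, if $q\ge1$, for the posterior mean.*

The values $\rho_n$, constants included, are the asymptotic minimax risks found in [1, 8, 18], in the parameter ranges treated there.

### 2.5. Examples

**Example 2.1 (Beta-binomial and geometric priors).** Under a $\mathrm{Beta}(\kappa,\lambda_n)$ weight,
$$\frac{\pi_n(p+1)}{\pi_n(p)}=\frac{\kappa+p}{p+1}\cdot\frac{n-p}{n-p-1+\lambda_n}.\tag{2.6}$$
Corollary 2.3 applies for fixed $\kappa$ and $\lambda_n\asymp n$, and also to $\pi_n(p)\propto D^p$. In particular, the $\mathrm{Beta}(1,n+1)$ weight with a Laplace or Cauchy slab is sharp minimax on all three scales of classes. Example 2.4 of [6] left open whether such priors attain even the minimax order on weak balls.

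**Example 2.2 (Stronger penalties).** For the complexity prior $\pi_n(p)\propto e^{-ap\log(bn/p)}$ with $b>e$, concavity of the exponent shows that $t_{n,k}$ is largest at $k=0$. Theorem 2.1 gives $R_n\sim(1+a)^{q/2}r^*_{n,q}$, so this prior is never sharp minimax. For $\pi_n(p)\propto e^{-p^\alpha}$ with $\alpha>1$, $q=2$ and $p_n^{\alpha-1}\gg\zeta_n^2$, it gives $R_n\sim2(1-1/\alpha)^{\alpha-1}p_n^\alpha$.

**Example 2.3 (Uniform prior, Laplace slab).** For $g(t)=e^{-|t|}/2$ we have $\psi(x)\sim e^{1/2-|x|}/2$ as $|x|\to\infty$. Lemma 3.1(a) below, with $|v-1_{v>1/2}|\le2v(1-v)$, gives
$$\epsilon(w)\sim\Pr(w\Lambda(Y)>1)\sim e^{-1/2-\sqrt{2\log(1/w)}}.$$
Hence $\epsilon_n\sim e^{1/2-\zeta_n}$, while $\omega_n\to\Gamma(q+1)$. The exact radius is $\Gamma(q+1)p_ne^{\zeta_n-1/2}$. For $q=2$ this has the order of the lower bound proved in [4] for the empirical Bayes posterior.

**Example 2.4 (A prior with no exact radius).** Take the Laplace slab and $\pi_n=(1-\rho)\pi^{(1)}+\rho\pi^{(2)}$, with $\pi^{(1)}(p)\propto2^{-p}$ and $\pi^{(2)}$ uniform. The posterior is a mixture of the two component posteriors, with some weight $W(X)$ on the second.

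The derivative of $\log(W/(1-W))$ with respect to $\log\Lambda(X_i)$ is the difference of the two posterior inclusion probabilities of $i$. It is nonnegative, by Efron's theorem (Section 3) and because $\pi^{(2)}/\pi^{(1)}$ is increasing. So the supremum of $P_{n,\theta_0}W$ over $\ell_0[p_n]$ is the limit obtained by sending $p_n$ means to infinity. This limit varies continuously from 0 to 1 with $\rho$. Choose $\rho=\rho_n$ to make it $1/2$.

The first component has exact radius $r^*_{n,q}$. When $p_n$ means are very large, the second has loss of larger order, by Example 2.3 and the case $k=p_n$ of Section 4.4. Thus the worst-case expected posterior mass of $\{d_q>Ar^*_{n,q}\}$ tends to $1/2$ for every $A>1$, and no exact radius exists.

### 2.6. Discussion

For product slabs, Theorem 2.1 and Proposition 2.1 settle the worst-case contraction problem under exponential decrease. Example 2.4 shows that under (2.4) alone one cannot ask for a single radius in place of the two-sided bounds of Theorem 2.2. We do not treat priors violating (2.4) or the dependent slabs of [6, Section 2.3]. For $q>2$ our results are limited to the priors of Corollary 2.1 and Theorem 2.3.

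## 3. Preliminaries and proof of Proposition 2.1

From now on we write $s=p_n$, $L=\log(n/s)$ and $\zeta=\zeta_n$, and we drop $n$ from $t_{n,k}$ and $J_n$. Let $\mathbb P$ and $\mathbb E$ refer to the joint law of $X\sim N(\theta_0,I)$ and a posterior draw $(S,\theta)$, and put $\xi=X-\theta_0$. "With high probability" means with $\mathbb P$-probability tending to one. All asymptotic statements are uniform in $\theta_0$.

Put $a_p=\pi_n(p)/\binom np$, $\Lambda_i=\Lambda(X_i)$ and $\Lambda_A=\prod_{i\in A}\Lambda_i$. Bayes's formula gives
$$\Pi_n(S\mid X)=a_{|S|}\Lambda_S/Z,\qquad Z=\sum_Aa_{|A|}\Lambda_A.\tag{3.1}$$
Given $(S,X)$, the $\theta_i$ with $i\in S$ are independent with laws $G_{X_i}$, where $dG_x(t)=\phi(x-t)g(t)\,dt/\psi(x)$.

By (2.1), there is a constant $c\in(0,1]$ such that
$$c\,e^{x^2/2-B|x|}\le\Lambda(x)\le e^{x^2/2},\qquad\Lambda(x)\ge c.\tag{3.2}$$
Also $\int e^{u(t-x)}dG_x(t)=e^{u^2/2}\psi(x+u)/\psi(x)\le e^{u^2/2+B|u|}$. Hence
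$$\sup_x\int|t-x|^r\,dG_x(t)<\infty\qquad\text{for every }r>0.\tag{3.3}$$

We use three classical facts.

- *Newton's inequalities.* If $e_0,\dots,e_m$ are the elementary symmetric polynomials in $m$ positive numbers, then $e_j/\binom mj$ is log-concave in $j$.
- *Darroch's theorem* [7]. The modes of a sum of independent Bernoulli variables lie within distance one of its mean.
- *Efron's theorem* [10]. If $I_1,\dots,I_m$ are independent Bernoulli variables and $f$ is nondecreasing in each coordinate, then $\mathrm E[f(I)\mid\sum_iI_i=j]$ is nondecreasing in $j$.

**Lemma 3.1.** *Let $z_w=\sqrt{2\log(1/w)}$. As $w\downarrow0$:*

*(a) $\epsilon(w)\to0$, $\ \log(1/\epsilon(w))\lesssim z_w$, and $w\epsilon'(w)=\mathrm E\,v_w(1-v_w)(Y)=o(\epsilon(w))$. In particular, $\epsilon$ is slowly varying.*

*(b) $\omega_q(w)=o(z_w^q)$, $\ \omega_{2q}(w)\lesssim z_w^q\omega_q(w)$, and $|\omega_q'(w)|\lesssim z_w^q\epsilon'(w)$.*

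*Proof.* Write $v=v_w$ and $z=z_w$.

(a) The first claim follows from dominated convergence. By (3.2), $v\ge1/2$ on $[2z,\infty)$, so $\epsilon(w)\gtrsim e^{-2Bz}$.

On $|x|\le z/2$ we have $v\le w^{3/4}$. On $x>z/2$ we have $v'=v(1-v)(\log\Lambda)'\ge v(1-v)(z/2-B)$. Integration by parts then gives
$$(z/2-B)\int_{z/2}^\infty v(1-v)\psi\le\int_{z/2}^\infty v'\psi\le B\int_{z/2}^\infty v\psi.$$
The negative half-line is treated in the same way. Hence $w\epsilon'(w)\lesssim w^{3/4}+\epsilon(w)/z=o(\epsilon(w))$.

(b) By (3.3), $\mathrm E[|\vartheta|^r\mid Y=x]\lesssim1+|x|^r$. Since $(1-v)\psi\le\phi/w$,
$$\int_{|x|>2z}(1+|x|^r)(1-v)\psi=o(w)\qquad\text{for every }r>0.$$
Therefore $\omega_q(w)\lesssim1+\int_{|x|\le2z}|x|^q\psi$, which is $o(z^q)$ by dominated convergence. Next,
$$\omega_{2q}(w)\lesssim1+z^q\,\mathrm E|Y|^q(1-v(Y))\lesssim z^q(1+\omega_q(w)),$$
and $\omega_q(w)$ is bounded away from zero. Finally,
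$$w|\omega_q'(w)|=\mathrm E|\vartheta|^qv(1-v)(Y)\lesssim z^qw\epsilon'(w)+o(w),$$
and $\epsilon'(w)\ge\int_{-1}^1\Lambda(1+w\Lambda)^{-2}\psi\gtrsim1$. ∎

Put $\bar N=nw_n=s/\epsilon_n$. Since $w_n\to0$ and $w_n\ge s/n$, the lemma gives
$$\epsilon_n\to0,\qquad\log(1/\epsilon_n)\lesssim\sqrt L,\qquad w_n=o(\epsilon_n),\qquad z_{w_n}\sim\zeta,\qquad\omega_n=o(\zeta^q).\tag{3.4}$$

*Proof of Proposition 2.1.* Suppose that the infimum is at least $2\delta>0$. We deduce (2.1).

For $\theta_0=(\mu,0,\dots,0)$ with $|\mu|>R$, the posterior probability in question is at most $G_{X_1}([\mu-R,\mu+R])$. Choose $A$ with $\mathbb P(|\xi_1|>A)\le\delta$. Then some $x$ with $|x-\mu|\le A$ satisfies $G_x([\mu-R,\mu+R])\ge\delta$. For this $x$,
$$\frac{\Lambda(x\pm1)}{\Lambda(x)}=\int e^{\pm t}\,dG_x(t)\ge\delta e^{\pm x-A-R}.$$
Every $y\in\mathbb R$ has such points $x_-\le y-1$ and $x_+\ge y+1$ at a bounded distance from it. The function $\log\Lambda$ is convex, so
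$$x_--A-R+\log\delta\le(\log\Lambda)'(y)\le x_++A+R-\log\delta.$$
Thus $(\log\psi)'(y)=(\log\Lambda)'(y)-y$ is bounded. ∎

## 4. Proof of Theorems 2.1 and 2.2

Assume (2.4). Fix a set $S_0$ of size $s$ containing the support of $\theta_0$, and put
$$m=n-s,\qquad T=S\cap S_0,\qquad K=|T|,\qquad N=|S\setminus S_0|,\qquad F=\sum_{i\in S\setminus S_0}|\theta_i|^q.$$
By (3.3), the coordinates in $T$ contribute $O_P(s)$ to the loss. Hence
$$d_q(\theta,\theta_0)=\sum_{i\in S_0\setminus T}|\theta_{0,i}|^q+F+O_P(s).\tag{4.1}$$
The four lemmas of this section hold for every $q>0$.

### 4.1. The posterior dimension

Let $e_j$ be the elementary symmetric polynomials in $(\Lambda_i:i\notin S_0)$. Put $\bar e_j=e_j/\binom mj$ and $u_j=\bar e_{j+1}/\bar e_j$. By Newton's inequalities, $u_j$ is nonincreasing.

**Lemma 4.1.** *For every fixed $x>0$,*
$$\max_{j\ge x\bar N}u_j\le1-\epsilon_n+o_P(\epsilon_n),\qquad\max_{j\le x\bar N}|\log\bar e_j+\epsilon_nj|=o_P(s).$$

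*Proof.* Let $w=yw_n$ for a fixed $y>0$, and let $\mu_w=\sum_{i\notin S_0}v_w(X_i)$. The identity $\phi v_w=w\psi(1-v_w)$ gives
$$\mathbb E\mu_w=mw(1-\epsilon(w)),\qquad\operatorname{var}\mu_w\le mw\epsilon(w)=O(s).$$
Since $\epsilon$ is slowly varying and $s\to\infty$, it follows that $\mu_w/(mw)=1-\epsilon_n+o_P(\epsilon_n)$.

The sequence $w^je_j$ is log-concave, and it is proportional to the distribution of a Bernoulli sum with mean $\mu_w$. By Darroch's theorem, $we_{j+1}\le e_j$ at $j=\lceil\mu_w\rceil+1$, and $we_{j+1}\ge e_j$ at $j=\lfloor\mu_w\rfloor-2$. At both indices, (3.4) gives
$$u_j=\frac{we_{j+1}}{e_j}\cdot\frac{j+1}{(m-j)w}=\frac{we_{j+1}}{e_j}\big(1-\epsilon_n+o_P(\epsilon_n)\big).$$
Take $y=x/2$ and $y=2x$, and use the monotonicity of $u_j$. This proves the first claim, and also that $u_j\ge1-\epsilon_n-o_P(\epsilon_n)$ uniformly in $j\le x\bar N$.

Next, $\Lambda=v_w/w+\Lambda v_w$ and $\int\phi\Lambda v_w=\epsilon(w)$. With $w=w_n$ this gives $u_0=m^{-1}\sum_{i\notin S_0}\Lambda_i=1+O_P(\epsilon_n)$. So, for any fixed $\delta>0$, the terms with $j<\delta\bar N$ contribute at most $\delta\,O_P(s)$ to $\sum_j|\log u_j+\epsilon_n|$, where the $O_P$-term does not depend on $\delta$. The terms with $\delta\bar N\le j\le x\bar N$ contribute $o_P(s)$. Let $\delta\downarrow0$. ∎

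**Lemma 4.2.** *For large $n$ we have $J(2s)\le5\bar N$. For every $\delta\in(0,1)$, with high probability, $|S|\le5\bar N$ and*
$$\frac{J(K-\delta s)}{1+\delta}\le|S|\le(1+\delta)J(K+\delta s).$$

*Proof.* Given $X$ and $T$, with $|T|=k$, the law of $p=|S|$ is proportional to
$$\pi_n(p)\binom pk\,\frac{\binom m{p-k}}{\binom{n-k}{p-k}}\,\bar e_{p-k}.\tag{4.2}$$
The quotient of binomial coefficients is nonincreasing in $p$. For $p\ge3\bar N$ and $k\le2s$,
$$\log\frac{\binom{p+1}k}{\binom pk}\le\frac k{p+1-k}\le\big(\tfrac23+o(1)\big)\epsilon_n.$$
By (2.4) and Lemma 4.1, the successive ratios beyond $3\bar N$ are at most $e^{-\epsilon_n/4}$. This holds for $Q_k$ with $k\le2s$ and, with high probability, for (4.2) with all $k\le s$. Both laws therefore put mass at most $e^{-s/4}$ beyond $5\bar N$.

For $p\le5\bar N$, the quotient of binomial coefficients in (4.2) lies in $[(1-2s/n)^{5\bar N},1]$, so it equals $e^{o(s)}$. By Lemma 4.1, on this range the law (4.2) has density $e^{o_P(s)}$ relative to $Q_k$, uniformly in $k$ and $p$. With $h=\lfloor\delta s\rfloor$, it thus suffices to show that
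$$Q_k\big(p>(1+\delta)J(k+h)\big)\le(1+\delta)^{-h},\qquad Q_k\big(p<J(k-h)/(1+\delta)\big)\le(1+\delta)^{-h}.$$

For the first bound put $J=J(k+h)\ge k+h$, and note that $Q_{k+h}(p)\propto Q_k(p)(p-k)_h$. As $J$ is a median of $Q_{k+h}$,
$$\sum_{p>(1+\delta)J}Q_k(p)(p-k)_h\le\sum_{p\le J}Q_k(p)(p-k)_h\le(J-k)_h.$$
On the left, $(p-k)_h\ge(1+\delta)^h(J-k)_h$, which gives the bound.

For the second bound we may assume $k\ge h$ and $J=J(k-h)>k$. Now $Q_k(p)\propto Q_{k-h}(p)(p-k+h)_h$. The last factor is at most $(1+\delta)^{-h}(J-k+h)_h$ for $k\le p<J/(1+\delta)$, and at least $(J-k+h)_h$ for $p\ge J$. Since $Q_{k-h}(p<J)\le Q_{k-h}(p\ge J)$, the bound follows. ∎

### 4.2. Selected null coordinates

**Lemma 4.3.** *Let $j_n\le5\bar N$ be deterministic and let $\delta\in(0,1)$. With high probability,*
$$N\le j_n\ \Rightarrow\ F\le(1+\delta)\omega_nj_n+\delta s\zeta^q,\qquad N\ge j_n\ \Rightarrow\ F\ge(1-\delta)\omega_nj_n-\delta s\zeta^q.$$

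*Proof.* Since $\omega_n=o(\zeta^q)$, we may assume $j_n\ge s$. Let $w=(1\pm\delta/2)j_n/n$, so that $s/(2n)\le w\le10w_n$.

Define an auxiliary law $\mathbb P_w$ as follows. The data $X$ are as before. Given $X$, each $i\notin S_0$ is selected independently with probability $v_w(X_i)$, and a selected $\theta_i$ is drawn from $G_{X_i}$.

Under $\mathbb P_w$, the count $N$ is binomial with parameters $m$ and $w(1-\epsilon(w))$, so $N/(nw)\to1$ in probability. The variable $F$ is a sum of i.i.d. terms. It has mean $mw\omega_q(w)$ and variance at most $mw\omega_{2q}(w)\lesssim\zeta^qnw\omega_q(w)$. Its standard deviation is therefore $O(s^{-1/2})\{s\zeta^q+nw\omega_q(w)\}$. By Lemma 3.1(b),
$$nw|\omega_q(w)-\omega_n|\lesssim s\zeta^q\,\frac w{w_n}\Big|\frac{\epsilon(w)}{\epsilon_n}-1\Big|=o(s\zeta^q).$$
The last step uses the monotonicity of $\epsilon$ when $w/w_n$ is small, and slow variation otherwise. Thus, under $\mathbb P_w$,
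$$F=(1+o_P(1))nw\omega_n+o_P(s\zeta^q).$$

By (3.1), the posterior law of $F$ given $T$ and $N=j$ is its $\mathbb P_w$-law given $X$ and $N=j$. Efron's theorem shows that this law is stochastically nondecreasing in $j$. Hence, for $j\le j_n$,
$$\mathbb P(F>y\mid X,T,N=j)\le\frac{\mathbb P_w(F>y\mid X)}{\mathbb P_w(N\ge j_n\mid X)}.$$
Take the plus sign in $w$ and $y=(1+\delta)\omega_nj_n+\delta s\zeta^q$. In probability, the numerator tends to 0 and the denominator to 1. The second implication follows in the same way with the minus sign. ∎

### 4.3. Omitted coordinates

For $k\le s$ and $A\subset S_0$, put
$$\kappa(k)=kL-\log\bar\pi_n(k),\qquad H(A)=\log\Lambda_A-\kappa(|A|).$$
The function $\kappa$ is increasing, and for $k<s$
$$\frac{t_k^2}2=\min_{k<l\le s}\frac{\kappa(l)-\kappa(k)}{l-k}.$$

**Lemma 4.4.** $\Delta:=\max_{A\subset S_0}H(A)-H(T)=O_P(s\sqrt L)$.

*Proof.* Let $A\subset S_0$ have size $l$. By (2.4), $\bar\pi_n(l)=\pi_n(p)$ for some $p\in[l,Cs]$. For large $n$,
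$$\frac{\binom m{p-l}}{\binom np}\ge l!\,\frac{(n/2)^{p-l}}{n^p}\ge(s/n)^le^{-O(s)},$$
because $l!\ge s^le^{-s}$. Since $\Lambda_i\ge c$, we obtain $Z\ge a_p\Lambda_Ae_{p-l}\ge e^{H(A)-O(s)}$. Thus $Z\ge e^{\max H-O(s)}$.

On the other hand, $\mathbb Ee_j=\binom mj$ and $\binom m{p-k}/\binom np\le(p/n)^k$. So for $k\le s$,
$$\mathbb E\sum_{k\le p\le5\bar N}a_pe_{p-k}\le(5\bar N+1)(5\bar N/s)^se^{-\kappa(k)}\le e^{-\kappa(k)+O(s\sqrt L)},$$
by (3.4). The $e_j$ are independent of $X_{S_0}$. Therefore
$$\mathbb P\big(T=A,\ |S|\le5\bar N\mid X_{S_0}\big)\le e^{H(A)-\max H+O(s\sqrt L)}.$$
Sum over the at most $2^s$ sets $A$ with $H(A)<\max H-Ms\sqrt L$, for a large constant $M$, and apply Lemma 4.2. ∎

### 4.4. Proof of Theorem 2.2

*Upper bound.* Put $R=R_n(\eta)\ge s\zeta^q$, and fix a small $\delta\in(0,\eta)$. By Lemma 4.2, with high probability $N\le5\bar N$ and $N\le(1+\delta)J(K+\eta s)$, so that $\omega_nN\le2R$. Apply Lemma 4.3 to the finitely many sequences $j_n=(i\delta R/\omega_n)\wedge5\bar N$, $1\le i\le\lceil2/\delta\rceil$. With high probability,
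$$F\le\omega_nJ(K+\eta s)+O(\delta)R.\tag{4.3}$$
If $K=s$, then (4.1) and (4.3) give the result.

Suppose that $K<s$, and let $U=S_0\setminus T$. For $K<l\le s$, add to $T$ the $l-K$ indices in $U$ with the largest $\Lambda_i$. The definition of $\Delta$ gives
$$\frac{l-K}{s-K}\log\Lambda_U\le\kappa(l)-\kappa(K)+\Delta.\tag{4.4}$$
We need an $l$ for which $l-K$ is not small. Put $k_0=K$, and let $k_{i+1}$ attain the minimum that defines $t_{k_i}$. Stop at the first index $l=k_i$ with $k_i\ge K+\delta(s-K)$. Let $k'$ maximize $t_k$ over $K\le k<K+\delta(s-K)$. Summing along the chain gives $\kappa(l)-\kappa(K)\le(l-K)t_{k'}^2/2$. By (4.4),
$$2\log\Lambda_U\le(s-K)t_{k'}^2+2\Delta/\delta.$$

By (3.2), $\theta_{0,i}^2\le2(1+\delta)\log\Lambda_i+C_\delta(1+\xi_i^2)$ for a constant $C_\delta$. With Lemma 4.4 this gives
$$\sum_{i\in U}\theta_{0,i}^2\le(1+\delta)(s-K)t_{k'}^2+o_P(sL).$$
Use Hölder's inequality, the subadditivity of $x\mapsto x^{q/2}$, and $s-K\le(s-k')/(1-\delta)$. We get
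$$\sum_{i\in U}|\theta_{0,i}|^q\le\frac{1+\delta}{1-\delta}(s-k')t_{k'}^q+o_P(s\zeta^q).$$
Since $k'\ge K$ and $J$ is nondecreasing, (4.1) and (4.3) give $d_q(\theta,\theta_0)\le(1+O(\delta))R$ with high probability. Take $\delta$ small.

*Lower bound.* Fix any $k=k_n\le s$ and a small $\delta\in(0,\eta)$. Let $T_0\subset S_0$ have size $k$, and put $\theta_{0,i}=(1-\delta)t_k$ on $S_0\setminus T_0$. On $T_0$, take the means so large that, with high probability,
$$\min_{i\in T_0}\log\Lambda_i\ge\kappa(s)-\kappa(0)+sL.$$
Adding a missing element of $T_0$ to a set then increases $H$ by at least $sL$. By Lemma 4.4, $T\supset T_0$ with high probability.

On this event let $j=|T\setminus T_0|$. For $i\in S_0\setminus T_0$ we have $2\log\Lambda_i\le X_i^2\le(1-\delta)t_k^2+C_\delta\xi_i^2$. Also $\kappa(k+j)-\kappa(k)\ge jt_k^2/2$. Hence
$$-\Delta\le H(T)-H(T_0)\le-\delta jt_k^2/2+O_P(s),$$
and so
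$$jt_k^2=o_P(s\zeta^2).\tag{4.5}$$
Since $t_k\ge\zeta$ and $q\le2$, this gives $jt_k^q=o_P(s\zeta^q)$. The omitted coordinates therefore contribute at least $(1-\delta)^q(s-k)t_k^q-o_P(s\zeta^q)$.

As $K\ge k$, Lemma 4.2 gives $N\ge J(k-\eta s)/(1+\delta)-s$ with high probability. Lemma 4.3 and (3.4) then give
$$F\ge(1-2\delta)\omega_nJ(k-\eta s)-2\delta s\zeta^q.$$
Choose $k$ to attain $R_n(-\eta)\ge s\zeta^q$, and take $\delta$ small. ∎

### 4.5. Proof of Theorem 2.1

Under (2.2) there is a constant $C'$ such that, for $k\le2s$ and $p\ge C's$,
$$\frac{Q_k(p+1)}{Q_k(p)}\le D\,\frac{p+1}{p+1-k}\le\sqrt D.$$
Thus $J(2s)=O(s)$, and $\omega_nJ(2s)=o(s\zeta^q)$ by (3.4). Hence $R_n(\pm\eta)\sim R_n$, and Theorem 2.2 applies. ∎

## 5. Proof of Theorem 2.3

Write $\mu_i=\theta_{0,i}$. The first lemma is the source of the sharp adaptive constant.

**Lemma 5.1.** *Under (2.5),*
$$\mathbb E\Big[\sum_{i\notin S}\Lambda_i\ \Big|\ X\Big]\le\nu_n.\tag{5.1}$$
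*Let $t=\sqrt{2\log(\nu_n/s)}$. For every $q>0$ and $\delta>0$, uniformly over vectors with at most $s$ coordinates exceeding $t$ in absolute value,*
$$\mathbb E\sum_{i\notin S}|\mu_i|^q1\{|\mu_i|>(1+\delta)t\}=o(s).$$

*Proof.* For $|A|=p$ and $i\notin A$, (3.1) and (2.5) give
$$\Lambda_i\Pi_n(A\mid X)=\frac{a_p}{a_{p+1}}\Pi_n(A\cup\{i\}\mid X)\le\frac{\nu_n}{p+1}\Pi_n(A\cup\{i\}\mid X).$$
Each set of size $p+1$ arises from $p+1$ pairs $(A,i)$. Summing proves (5.1).

Choose $\delta'>0$ with $(1-\delta')(1+\delta)>1+\delta/2$. Suppose that $|\mu_i|>(1+\delta)t$ and $|\xi_i|\le\delta'|\mu_i|$. Then (3.2) gives $|\mu_i|^q\le\Lambda_i(s/\nu_n)^{1+\delta/2}$ for large $n$. By (5.1), these terms contribute at most $s(s/\nu_n)^{\delta/2}=o(s)$. The remaining terms contribute at most
$$s\,\sup_{\mu>t}\mu^q\,\mathbb P(|\xi_1|>\delta'\mu)=o(s).\qquad∎$$

**Lemma 5.2.** *Assume (2.2), and let $s$ be bounded away from zero. Uniformly over $\Theta_q[s]$,*
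$$\mathbb E|S|\lesssim s,\qquad\mathbb E\sum_{i\in S}|\theta_i-\mu_i|^q=o(s\zeta^q).$$

*Proof.* Partition the indices into
$$I_1=\{i:|\mu_i|\le\zeta^{-2}\},\qquad I_2=\{i:\zeta^{-2}<|\mu_i|\le\zeta/10\},\qquad I_3=\{i:|\mu_i|>\zeta/10\}.$$
Then $|I_2|\le s\zeta^{3q}$ and $|I_3|\le10^qs$.

*The dimension.* Put $M=e^{2\zeta^2}$ and $b_i=\mathbb E(\Lambda_i\wedge M)$. For $i\in I_1\cup I_2$,
$$b_i\le\int_{|x|\le3\zeta}e^{\mu_ix}\psi(x)\,dx+M\,\mathbb P(|X_i|>3\zeta)\le e^{3\zeta|\mu_i|}+o(1).$$
Thus $b_i\le1+o(1)$ on $I_1$, and $\sum_{I_2}b_i\lesssim s\zeta^{3q}(n/s)^{3/5}=o(n)$. Let $V$ be the number of $i\in I_1\cup I_2$ with $\Lambda_i>M$. This inequality forces $|X_i|>2\zeta$, so $\mathbb EV\le s$ for large $n$.

Let $|A|=p$ and $i\notin A$. With the other observations fixed, $\Pi_n(A\mid X)$ is a decreasing function of $\Lambda_i$. By Chebyshev's association inequality,
$$\mathbb P(S=A\cup\{i\},\ \Lambda_i\le M)\le\frac{a_{p+1}}{a_p}\,\mathbb E\big[(\Lambda_i\wedge M)\Pi_n(A\mid X)\big]\le\frac{a_{p+1}}{a_p}\,b_i\,\mathbb P(S=A).$$
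Put $I(p)=I_1\cup I_2$ for $p\le n/2$, and $I(p)=I_1$ for $p>n/2$. Uniformly in $p<n$,
$$\sum_{i\in I(p)\setminus A}b_i\le(1+o(1))(n-p),\qquad|I(p)^c|\le10^qs+o(1)p.$$
For $p\ge Cs$ we have $a_{p+1}/a_p\le D(p+1)/(n-p)$. Summing over $A$ and $i\in I(p)\setminus A$ gives
$$\mathbb E\big[(p+1-|I(p)^c|-V)\,1\{|S|=p+1\}\big]\le(D+o(1))(p+1)\,\mathbb P(|S|=p).$$
Summing over $p\ge Cs$ gives $(1-o(1))\mathbb E|S|\le(D+o(1))\mathbb E|S|+O(s)$. Hence $\mathbb E|S|\lesssim s$.

*The loss.* By (3.3), $\mathbb E\sum_{i\in S}|\theta_i-X_i|^q\lesssim s$. It remains to bound $\mathbb E\sum_{i\in S}|\xi_i|^q$. Fix $\delta>0$. The terms with $|\xi_i|\le\delta\zeta$ contribute $O(\delta^qs\zeta^q)$. For the others put $f(x)=|x|^q1\{|x|>\delta\zeta\}$.

The expectation $\mathbb Ef(\xi_i)$ decays faster than any power of $\zeta$, so $I_2\cup I_3$ contributes $o(s)$. The indices in $I_1$ with $|X_i|>2\zeta$ contribute at most $n\,\mathbb E|\xi_1|^q1\{|\xi_1|>1.9\zeta\}=o(s)$.

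By (3.1), $\Pi_n(i\in S\mid X)=W_i\Lambda_i/(1+W_i\Lambda_i)$, where $W_i$ does not depend on $X_i$. Since $\Lambda_i\ge c$,
$$\frac c2(W_i\wedge1)\le\Pi_n(i\in S\mid X)\le\frac1c(W_i\wedge1)\Lambda_i.$$
For $i\in I_1$, independence therefore gives
$$
\begin{aligned}
\mathbb E\,f(\xi_i)1\{|X_i|\le2\zeta,\ i\in S\}&\le\frac2{c^2}\,\mathbb P(i\in S)\,\mathbb E\,f(\xi_i)\Lambda_i1\{|X_i|\le2\zeta\}\\
&\lesssim\mathbb P(i\in S)\,\zeta^q\int_{|x|>\delta\zeta-1}\psi(x)\,dx.
\end{aligned}
$$
The sum over $i$ is $o(s\zeta^q)$. Let $\delta\downarrow0$. ∎

*Proof of Theorem 2.3.* Choose $\delta$ with $(1+\delta)^{2q}\le1+\eta$. For large $n$ we have $\zeta\le t\le(1+\delta)\zeta$. The $i$th summand in the theorem is then at most
$$|\theta_i-\mu_i|^q1\{i\in S\}+|\mu_i|^q1\{i\notin S,\ |\mu_i|>(1+\delta)t\}.$$
A vector in $\Theta_q[s]$ has at most $s$ coordinates exceeding $t$ in absolute value. Apply Lemmas 5.1 and 5.2. ∎

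## 6. Proofs of the corollaries

*Proof of Corollary 2.1.* By (2.6) with $\kappa=1$, conditions (2.4) and (2.5) hold with $\nu_n=n+\lambda_n$. Also $t_k^2=2\log(\nu_n/s)+o(1)$, uniformly in $k<s$. Put $\gamma=\epsilon_n+\lambda_n/n$. We claim that, uniformly in $k\le2s$,
$$\omega_nJ(k)=k\omega_n/\gamma+o\big(s\omega_n/\gamma+s\zeta^q\big).\tag{6.1}$$
By passing to subsequences, it suffices to treat two cases.

If $\lambda_n/n$ is bounded away from zero, then (2.2) holds. Both $\omega_nJ(k)$ and $k\omega_n/\gamma$ are then $o(s\zeta^q)$, by Section 4.5 and (3.4).

If $\lambda_n/n\to0$, consider
$$\log\frac{Q_k(p+1)}{Q_k(p)}=-\log\Big(1-\frac k{p+1}\Big)-\epsilon_n-\log\Big(1+\frac{\lambda_n-1}{n-p}\Big).$$
This is nonincreasing in $p$. At $p\sim xs/\gamma$ it equals $\gamma\{k/(xs)-1+o(1)\}$, uniformly for $x$ in compact subsets of $(0,\infty)$. Fix $\delta\in(0,1)$. For large $n$ the expression is at most $-\delta\gamma/4$ when $p\ge(k+\delta s)/\gamma$. If $k\ge2\delta s$, it is at least $\delta\gamma/4$ when $k\le p\le(k-\delta s)/\gamma$. Shifting $p$ by $\lceil\delta s/\gamma\rceil$ shows that $Q_k(|p-k/\gamma|>3\delta s/\gamma)\le2e^{-\delta^2s/4}$. This proves (6.1).

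Up to a relative error $O(\eta)+o(1)$, the expression maximized in $R_n(\pm\eta)$ is thus affine in $k$. Its maximum is at $k=0$ or $k=s$, and Theorem 2.2 gives the result for $q\le2$.

Now let $q>2$. Inequality (4.3) remains valid. By Lemma 5.1, the omitted coordinates contribute at most $(1+\delta)^q(s-K)\{2\log(\nu_n/s)\}^{q/2}+o_P(s)$. This gives the upper bound. The lower bound is needed only for $k=0$ and $k=s$. The argument of Section 4.4 applies to these for every $q$, since (4.5) gives $j=o_P(s)$. ∎

*Proof of Corollary 2.2.* Put $\bar G(x)=\Pr(|\vartheta|>x)$ and $U(x)=\mathrm E|\vartheta|^q1\{|\vartheta|\le x\}$, and fix $\delta\in(0,1)$. By (3.2) and Gaussian tail bounds, there is $c_\delta>0$ such that, for small $w$,
$$
\begin{aligned}
\mathrm E[v_w(Y)\mid\vartheta]&\le w^{c_\delta}&&\text{if }|\vartheta|\le(1-\delta)z_w,\\
\mathrm E[1-v_w(Y)\mid\vartheta]&\le e^{-c_\delta\vartheta^2}&&\text{if }|\vartheta|\ge(1+\delta)z_w.
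\end{aligned}
$$
Up to terms smaller than every negative power of $z_w$, the number $\epsilon(w)$ therefore lies between the two values $\bar G((1\pm\delta)z_w)$, and $\omega_q(w)$ lies between the two values $U((1\pm\delta)z_w)$.

By Karamata's theorem [2, Section 1.6], $U(x)/(x^q\bar G(x))$ tends to $\beta/(q-\beta)$ if $\beta<q$, and to infinity if $\beta\ge q$. Let $\delta\downarrow0$ and use $z_{w_n}\sim\zeta$. Then $\omega_n/(\epsilon_n\zeta^q)$ has the same limit. Part (i) follows from Corollary 2.1, since $1/n=o(\epsilon_n)$.

For (ii), under (2.4) the successive ratios of $Q_k$ beyond $Cs$ are at most those for the uniform prior. The preceding proof then gives $J(k)\le(k+o(s))/\epsilon_n$. By (2.3) and subadditivity, $(s-k)t_k^q\le(s-k)\zeta^q+o(s\zeta^q)$. Since $\omega_n/\epsilon_n\le(1+o(1))\zeta^q$, we obtain
$$s\zeta^q\le R_n(-\eta)\le R_n(\eta)\le(1+\eta+o(1))s\zeta^q.\qquad∎$$

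*Proof of Corollary 2.3.* We have $\ell_0[p_n]\subset\Theta_q[p_n]$. For any $z>0$,
$$\sum_i(|\theta_i|\wedge z)^q\le A\,n(p_n/n)^rz^{q-r}.$$
This holds with $A=1$ on $\ell_r[p_n]$. It holds with $A=q/(q-r)$ on $m_r[p_n]$, by comparing the sum with an integral. Put
$$s=(1+\delta)A\,n(p_n/n)^r\{2r\log(n/p_n)\}^{-r/2}.$$
Then $\log(n/s)\sim r\log(n/p_n)$. So for large $n$ the ball is contained in $\Theta_q[s]$, and $s\{2\log(n/s)\}^{q/2}\sim(1+\delta)\rho_n$.

Theorem 2.3, with $s$ in place of $p_n$ and $\delta$ arbitrarily small, gives the moment bound. With Markov's inequality it also gives contraction. The bound for the posterior mean follows from Jensen's inequality.

For the median $\hat\theta_i$, let $f_i(\theta_i)$ be the $i$th summand in Theorem 2.3. This function is nondecreasing in $|\theta_i-\theta_{0,i}|$. At least half of the marginal posterior mass lies at least as far from $\theta_{0,i}$ as $\hat\theta_i$ does. Hence $f_i(\hat\theta_i)\le2\int f_i\,d\Pi_n(\cdot\mid X)$, and summing over $i$ gives the same risk bound. ∎
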